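\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bigO}{\mathcal{O}}

\title{How to Thin Temporal Bi-Cliques to Find Linear Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal graph every edge is available at a prescribed time, and a spanner is a set of edges through which all vertices reach each other along chronological paths. Angrick et al.\ proved that temporal cliques and temporal bi-cliques have the same worst-case spanner size up to a constant factor, and that spanners with $\bigO(n\log n)$ edges can be found in quadratic time. Balig\'acs recently showed that $\bigO(n)$ edges suffice.

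We give a short, self-contained proof of all three results. It rests on allowing a few edges of the bi-clique to be missing. The classical dismounting rule still works in this setting, and whenever it gets stuck, deleting one matching lets it remove another third of the vertices. A single induction gives spanners with at most $11n$ edges for cliques and bi-cliques, computable in time $\bigO(n^2)$. One further lemma lowers the bound for cliques to $6.5n$, where the best previous bound was $7n$.
\end{abstract}

\section{Introduction}

In a network that runs on a timetable, a route is usable only if its links occur in chronological order. \emph{Temporal graphs} model this by attaching a time to each edge. Since two usable routes need not combine into a third, many basic facts about connectivity fail in this model. One of them is the existence of spanning trees. Kempe, Kleinberg, and Kumar~\cite{KKK} found temporally connected graphs in which every \emph{spanner}, that is, every edge set preserving all-pairs reachability, has $\Omega(n\log n)$ edges. Axiotis and Fotakis~\cite{AF} raised this to $\Omega(n^2)$.

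Complete graphs behave much better. Let $\C(n)$ be the worst-case size of a minimum spanner in a temporal clique on $n$ vertices. Let $\D(n)$ be the analogous number for bi-cliques with $n$ vertices per side, where one side has to reach the other. Casteigts, Peters, and Schoeters~\cite{CPS} proved $\C(n)\in\bigO(n\log n)$. The main theorem of Angrick et al.~\cite{ABF} states that $\C(n)\in\Theta(\D(n))$, and their passage to bi-cliques leads to a quadratic-time algorithm for spanners of size $\bigO(n\log n)$. In 2026, Balig\'acs~\cite{Bal} proved that both quantities are linear.

In this paper, we obtain all of these results from the oldest reduction rule in the area, \emph{dismounting}, and one new step.

\subsection{Our Contribution}

We give a simple proof of the following theorem.

\begin{theorem}\label{thm:main}
For all $n\ge2$, we have
\[
  n-1\le\C(n)\le\D(n)\le 11n .
\]
In particular, $\C(n)\in\Theta(\D(n))$. Spanners and bi-spanners with at most $11n$ edges can be computed in time $\bigO(n^2)$.
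\end{theorem}

The idea is as follows. If two sources of a bi-clique have the same earliest neighbor, one of them can be removed at the cost of two edges. The same is true for two targets with the same latest neighbor. This is dismounting, and it stops only when the earliest edges of the sources form a perfect matching. At that point we move a suitable third of this matching into the spanner and \emph{delete it from the graph}. The sources then have only two thirds as many distinct earliest neighbors, so dismounting resumes. The graph is no longer complete, but each such round makes later removals only one edge more expensive, while the instance shrinks geometrically. The total cost is therefore linear.

The proof of the size bounds consists of Lemmas~\ref{lem:copy}, \ref{lem:dismount}, and~\ref{lem:thin} and the induction for Theorem~\ref{thm:missing}. It uses no external result. We add two independent supplements. Section~\ref{sec:cliques} contains a direct proof of $\D(n)\le6\,\C(n)$, for readers interested only in the equivalence, and Section~\ref{sec:constant} shows $\C(n)\le6.5n$.

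\subsection{Detailed Discussion of Related Work}

Dismounting was introduced for cliques by Casteigts, Peters, and Schoeters~\cite{CPS}. Angrick et al.~\cite{ABF} transferred it to bi-cliques and showed that it ends in \emph{extremally matched} instances, whose earliest and latest edges form perfect matchings. They proceed by splitting the sources into groups and recursing on each, which costs a logarithmic factor. They also obtain linear spanners for several special classes by means of pivot-edges, reverted edges, and products. Their proof of the equivalence gives $\C(n)\le\D(n)\le16\,\C(n)$ for $n\ge3$, and both constructions in our Section~\ref{sec:cliques} are theirs. Carnevale, Casteigts, and Corsini~\cite{CCC} showed that the $\bigO(n\log n)$ bound can be derived from dismounting and this splitting alone.

The closest work is that of Balig\'acs~\cite{Bal}, to whom the linear bound is due. She also reduces to extremally matched bi-cliques. She then introduces stars, cut-crossing paths, and extended stars, and proves a dichotomy: either two extended stars cover a large part of the instance, or many cut-crossing paths can be attached to one star. Recursing on the uncovered part gives $10\min(|A|,|B|)+2(|A|+|B|)$ edges for a bi-clique with sides $A$ and $B$, in polynomial time. For cliques this yields $14n$, and $7n$ with a structure theorem from~\cite{CCC}. Our proof needs neither these structures nor the dichotomy, and the only paths it ever constructs are the two-edge paths of dismounting. It replaces the coefficient $10$ by $7$. To our knowledge, the new ingredients are the extension to graphs with missing edges and the deletion step of Lemma~\ref{lem:thin}.

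In another direction, Balig\'acs et al.~\cite{BBB} show that $n^{1+o(1)}$ edges suffice even if all paths must have at most three edges. We do not bound path lengths.

\section{Preliminaries}\label{sec:prelims}

A \emph{temporal graph} is a finite simple graph $(V,E)$ with a labeling $\lambda\colon E\to\mathbb{R}$. We write $uv$ for the edge $\{u,v\}$. A walk is \emph{temporal} if its labels are non-decreasing. Cutting closed subwalks out of a temporal walk leaves a temporal path. We say that $u$ \emph{reaches} $v$ \emph{in} $S\subseteq E$ if there is a temporal walk from $u$ to $v$, possibly of length zero, with all edges in $S$. A \emph{spanner} is an edge set in which every vertex reaches every other vertex.

A \emph{temporal clique} is a temporal graph on a complete graph. A \emph{temporal bi-clique} is a temporal graph on a complete bipartite graph, with a side $A$ of \emph{sources} and a side $B$ of \emph{targets}. A \emph{bi-spanner} is an edge set in which every source reaches every target. Thus $\C(n)$ is the least number such that each temporal clique on $n$ vertices has a spanner with at most that many edges, and $\D(n)$ is defined likewise for bi-spanners with $|A|=|B|=n$.

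If we break ties between equal labels by a fixed order on the edges, no new temporal walks arise. When constructing spanners, we may therefore assume that all labels are distinct. Every non-isolated vertex $v$ then has a unique \emph{earliest neighbor} $\pi^-(v)$ and a unique \emph{latest neighbor} $\pi^+(v)$, the other ends of its edges with the smallest and the largest label.

\section{Cliques and Bi-Cliques}\label{sec:cliques}

We first compare the two problems, using the constructions of~\cite{ABF}. Only the first inequality below is needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:equivalence}
For all $n\ge2$, we have $\C(n)\le\D(n)\le6\,\C(n)$.
\end{theorem}

To turn a clique into a bi-clique, we copy its vertices.

\begin{lemma}\label{lem:copy}
Let $X$ and $Y$ be vertex sets in a temporal clique. Suppose that every temporal bi-clique with $|X|$ sources and $|Y|$ targets has a bi-spanner with at most $r$ edges. Then the clique has a set of at most $r$ edges in which every $x\in X$ reaches every $y\in Y$.
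\end{lemma}

\begin{proof}
Form a bi-clique on disjoint copies of $X$ and $Y$. Label the edge between the copies of $x$ and $y$ with $\lambda(xy)$ if $x\ne y$, and arbitrarily if $x=y$. Take a bi-spanner and map each copy back to its original. Edges of the second kind collapse to vertices and all other edges keep their labels, so temporal walks are mapped to temporal walks.
\end{proof}

For the converse, we cut the bi-clique into pieces with exactly $n$ vertices. This avoids the monotonicity and rescaling lemmas of~\cite{ABF}.

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
The first inequality is Lemma~\ref{lem:copy} with $X=Y=V$.

For the second, take a bi-clique with $|A|=|B|=n$. Cover $A$ by two sets of size $\lceil n/2\rceil$ and $B$ by three sets of size $\lfloor n/2\rfloor$. Complete each of the six resulting pairs $(A',B')$ to a clique on $n$ vertices, making the edges inside $B'$ earlier and the edges inside $A'$ later than all original edges. A temporal path from $A'$ to $B'$ does not start with an edge inside $B'$, so it contains none. It does not end with an edge inside $A'$, so it contains none of those either. Hence the original edges in minimum spanners of the six cliques together form a bi-spanner.
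\end{proof}

\section{Bi-Cliques With Missing Edges}\label{sec:missing}

In this section, we prove the linear bound. Throughout, $G=(A,B,E,\lambda)$ is a bipartite temporal graph with distinct labels, which need not be complete. We ask for reachability only between adjacent vertices.

\begin{definition}
A \emph{bi-spanner} of $G$ is a set $S\subseteq E$ in which $a$ reaches $b$ for every edge $ab\in E$ with $a\in A$ and $b\in B$. Let $s(G)$ be the minimum size of a bi-spanner. Let $k(G)$ be the number of targets that are the earliest neighbor of some source. We say that $G$ has \emph{defect at most $d$} if every vertex has at most $d$ non-neighbors on the opposite side.
\end{definition}

For bi-cliques, which have defect $0$, this is the usual notion of a bi-spanner. Note that $k(G)\le\min(|A|,|B|)$ and that removing a vertex never increases the defect. The statement we prove by induction is the following.

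\begin{theorem}\label{thm:missing}
If $G$ has defect at most $d$, then $s(G)\le(d+2)(|A|+|B|)+7k(G)$.
\end{theorem}

\subsection{Two Reduction Rules}

The first rule is dismounting~\cite{CPS,ABF}, with a surcharge for missing edges.

\begin{lemma}[Dismounting]\label{lem:dismount}
Let $G$ have defect at most $d$. If two sources have the same earliest neighbor, or two targets have the same latest neighbor, then one of the two, say $x$, satisfies $s(G)\le s(G-x)+d+2$.
\end{lemma}

\begin{proof}
Let $x,y$ be sources with earliest neighbor $b$, named so that $\lambda(xb)<\lambda(yb)$. To a minimum bi-spanner $S$ of $G-x$, add $xb$, $yb$, and the at most $d$ edges $xt\in E$ with $yt\notin E$. We only need to check the edges $xt\in E$ that were not added. For these we have $yt\in E$, so $S$ contains a temporal path from $y$ to $t$. Its first edge is not earlier than $yb$. Hence $x\to b\to y\leadsto t$ is a temporal walk.

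Symmetrically, let $x,y$ be targets with latest neighbor $a$, named so that $\lambda(ay)<\lambda(ax)$. To a minimum bi-spanner of $G-x$, add $ay$, $ax$, and the at most $d$ edges $tx\in E$ with $ty\notin E$. For every other edge $tx\in E$, the walk $t\leadsto y\to a\to x$ is temporal.
\end{proof}

The second rule applies when the first does not. It sends some sources to their second-earliest neighbors, which are already taken by other sources.

\begin{lemma}[Thinning]\label{lem:thin}
Suppose that $|A|=|B|=m$ and that $\pi^-$ is a bijection from $A$ to $B$. Then there is a matching $F\subseteq E$ with $|F|\ge m/3$ and $k(G-F)\le m-|F|$.
\end{lemma}

\begin{proof}
For $b\in B$, let $a_b$ be the source whose earliest neighbor is $b$, and let $f(b)\ne b$ be the second-earliest neighbor of $a_b$, if there is one. Consider the graph on $B$ with the edges $\{b,f(b)\}$. Every non-empty subgraph has at most as many edges as vertices, and hence a vertex of degree at most two. So the graph can be greedily colored with three colors, and it has an independent set $I$ with $|I|\ge m/3$.

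Let $F=\{a_bb\mid b\in I\}$. In $G-F$, a source $a_b$ with $b\notin I$ still has earliest neighbor $b$. A source $a_b$ with $b\in I$ is isolated or has earliest neighbor $f(b)\notin I$. Thus no target in $I$ is the earliest neighbor of a source.
\end{proof}

For an example, take the shifted matching graph of~\cite{ABF}, where $\lambda(a_ib_j)=(j-i)\bmod m$ and nothing can be dismounted. For even $m$, delete the edges $a_ib_i$ with $i$ even. Then $a_i$ and $a_{i+1}$ share the earliest neighbor $b_{i+1}$ for each even $i$, so half of the sources can be dismounted.

\subsection{The Linear Bound}

It remains to add up the costs of the two rules.

\begin{proof}[Proof of Theorem~\ref{thm:missing}]
We use induction on $|A|+|B|+|E|$, for all $d$ at once. The graph without vertices is trivial. In each of the first three cases below, we remove one vertex at a cost of at most $d+2$ edges without increasing $k$, so the claim follows from the induction hypothesis.

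\emph{Case 1: Some vertex is isolated.} Removing it changes neither $s$ nor $k$.

\emph{Case 2: Two sources have the same earliest neighbor.} Remove one of them by Lemma~\ref{lem:dismount}. All other sources keep their earliest neighbors.

\emph{Case 3: $k(G)=|A|$ and two targets have the same latest neighbor.} Remove one of them by Lemma~\ref{lem:dismount}. Afterwards $k$ is still at most $|A|$.

\emph{Case 4: None of the above holds.} Then $\pi^-\colon A\to B$ and $\pi^+\colon B\to A$ are injective, so $|A|=|B|=k(G)=:m\ge1$. Take $F$ from Lemma~\ref{lem:thin}. As $F$ is a non-empty matching, $G-F$ has fewer edges and defect at most $d+1$. A bi-spanner of $G-F$ together with $F$ is a bi-spanner of $G$. Therefore
\begin{align*}
  s(G)&\le|F|+(d+3)\cdot2m+7(m-|F|)\\
      &=(d+2)\cdot2m+7m+(2m-6|F|)\\
      &\le(d+2)\cdot2m+7m.\qedhere
\end{align*}
\end{proof}

The edges added in each case do not depend on the solution of the smaller instance. The proof is therefore an algorithm: apply the cases until no vertex is left, and collect the added edges.

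\begin{corollary}\label{cor:biclique}
Every temporal bi-clique has a bi-spanner with at most $2(|A|+|B|)+7\min(|A|,|B|)$ edges, and one can be computed in time $\bigO((|A|+|B|)^2)$.
\end{corollary}

\begin{proof}
The size bound is Theorem~\ref{thm:missing} with $d=0$. For the running time, divide the run into phases, starting a new one after each use of Case~4. We show that a phase starting with $N$ vertices takes time $\bigO(N^2)$.

Call a source \emph{settled} if its earliest neighbor is stored, and a target settled if its latest neighbor is stored. We keep the stored neighbors pairwise distinct, and initially no vertex is settled. As long as there is an unsettled vertex, we pick one, a source if possible, and scan its edges. If it is isolated, we apply Case~1. If the neighbor we find is already stored by another vertex, we apply Case~2 or~3 to these two vertices and leave the survivor settled. (When a target is scanned, all sources are settled, so $k(G)=|A|$.) Otherwise the scanned vertex becomes settled. Removing a vertex invalidates at most one stored neighbor, whose owner becomes unsettled. Hence there are at most $N$ removals and $2N$ scans, each taking time $\bigO(N)$. Once all vertices are settled, we are done or in Case~4, which takes time $\bigO(N^2)$.

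In Case~4 the graph has exactly $2k(G)$ vertices. This case reduces $k$ by at least a third, and no case increases $k$. So the phase sizes decrease geometrically from the second phase on, and the bound follows.
\end{proof}

Our main result is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A spanner is connected, so $\C(n)\ge n-1$. Lemma~\ref{lem:copy} with $X=Y=V$ gives $\C(n)\le\D(n)$, and its construction takes time $\bigO(n^2)$. Corollary~\ref{cor:biclique} gives $\D(n)\le11n$ and the running time.
\end{proof}

\section{A Smaller Constant for Cliques}\label{sec:constant}

Copying all vertices of a clique is wasteful, since half of them suffice on each side.

\begin{theorem}\label{thm:constant}
For all $n\ge2$, we have $\C(n)\le6.5n$.
\end{theorem}

We use a form of the fireworks technique of~\cite{CPS}, for which we include a proof. Let $\tau(v)$ be the label of the earliest edge at $v$.

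\begin{lemma}\label{lem:fireworks}
Every temporal clique on $n\ge2$ vertices has a set $X$ of at most $n/2$ vertices and a set $T$ of at most $n-|X|$ edges such that every vertex reaches some $x\in X$ in $T$ using only labels at most $\tau(x)$.
\end{lemma}

\begin{proof}
Start with $X=T=\emptyset$ and all vertices unmarked. Go through the vertices $v$ by non-increasing $\tau(v)$, skipping those that are already marked. Let $u=\pi^-(v)$ and add $uv$ to $T$. If $u$ is unmarked, put $v$ into $X$. In either case, mark $u$ and $v$.

After $v$ is treated, every marked vertex reaches some $x\in X$ in $T$ using only labels in $[\tau(v),\tau(x)]$. This persists for previously marked vertices because $\tau(v)$ never increases. If $u$ was marked, then $v$ takes the edge $uv$, which has label $\tau(v)$, and continues along the walk of $u$. If $u$ was unmarked, it reaches $v\in X$ by the edge $uv$.

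Each step adds one edge and marks exactly one new vertex outside $X$, and that vertex never enters $X$. So there are $n-|X|$ steps. Each adds at most one vertex to $X$, which gives $|X|\le n-|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take $X$ and $T$ from Lemma~\ref{lem:fireworks}. Applying the lemma to the negated labels gives a set $Y$ of at most $n/2$ vertices and a set $T'$ of at most $n-|Y|$ edges such that every vertex is reached in $T'$ from some $y\in Y$, using no edge earlier than the latest edge at $y$. By Lemma~\ref{lem:copy} and Corollary~\ref{cor:biclique}, all of $X$ reaches all of $Y$ in a set $S$ of at most $2(|X|+|Y|)+7n/2$ edges.

For any vertices $u,v$, concatenate the walks $u\leadsto x$ in $T$, $x\leadsto y$ in $S$, and $y\leadsto v$ in $T'$. The first uses no edge later than the earliest edge at $x$, and the last uses no edge earlier than the latest edge at $y$. So the result is temporal, also when $x=y$. Thus $T\cup S\cup T'$ is a spanner, and it has at most $2n+|X|+|Y|+7n/2\le6.5n$ edges.
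\end{proof}

\section{Conclusion}

Dismounting alone stops at extremally matched instances. Once a few edges are allowed to be missing, it can always be restarted, and this suffices for linear spanners in cliques and bi-cliques. The optimal constant remains open. For distinct labels, the classical gossip bound shows that $2n-4$ edges are necessary (see~\cite{Bumby}), compared with our upper bound of $6.5n$. It would also be interesting to know whether the linear dependence on the defect in Theorem~\ref{thm:missing} can be improved.

\end{document}
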